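\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Bin}{\operatorname{Bin}}

\newcounter{remark}
\newenvironment{remark}
{\begin{quote}\refstepcounter{remark}\textsc{Remark} \arabic{remark}:}
{\end{quote}}
\newenvironment{proof}{\medskip\noindent{\bf Proof: }}
{\hspace*{\fill}$\blacksquare$\medskip}

\begin{document}

\title{Random Capacities:\\ Rigidity and Exact Generation in Quasi-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A capacity on $n$ criteria has $2^n-2$ free coefficients, tied together by
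monotonicity, and drawing one uniformly at random amounts to drawing a linear
extension of the Boolean lattice. The best known bound for doing this exactly is
$O(n8^n)$, and the generators used in decision making are approximate. We show
that exact generation is possible in expected time $2^nn^{O(1)}$, which is the
size of the output up to a polylogarithmic factor, and in expected parallel time
$n^{O(1)}$. The generator is the plain Gibbs sampler run from the past, and we
prove that this sampler forgets its starting point after a number of sweeps
polynomial in $n$. The proof has two parts. The first is a rigidity theorem: in
almost every capacity, all coefficients lie simultaneously within a bounded number
of levels of those of one explicit symmetric capacity. The second is a contraction
theorem for arbitrary graded posets, which turns rigidity into fast convergence.
The results carry over to bi-capacities of the CPT type. The case of general
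bi-capacities is left open.
\end{abstract}

\section{Introduction}
Capacities \cite{cho53} represent the importance of coalitions of criteria, with
no other assumption than monotonicity. Grabisch and Labreuche \cite{grla05}
extended them to bipolar scales, by viewing a bi-capacity as a monotone function
on the lattice $3^n$, just as a capacity is a monotone function on $2^n$. Such
models are flexible because they have exponentially many coefficients, and for the
same reason a decision maker never determines them completely. One must then work
with the whole set of models. In particular, methods for learning or eliciting a
capacity often require capacities drawn uniformly at random.

Because of the monotonicity constraints, this is hard. Put $m:=2^n-2$. By a
result of Stanley \cite{sta86}, the task is equivalent to drawing uniformly a
linear extension of the poset of the $m$ nonempty proper subsets of an $n$-set.
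Several heuristics have been designed for it \cite{codimi13,hapi17,grlasu22},
none of which gives the uniform distribution. Grabisch, Labreuche and Sun
\cite{grlasu22} review them, and point out that even the distribution of a single
coefficient seems out of reach. Guarantees have so far come from algorithms for
arbitrary posets with $m$ elements. For approximate sampling, the polynomial bound
of Karzanov and Khachiyan \cite{kakh91} was brought down to $O(m^3\log m)$ by
Bubley and Dyer \cite{budy99}, and recently to $O(m^2\log m)$ by Wang
\cite{wan26}. For exact sampling, the best bound we know of is Huber's
$O(m^3\log m)$ \cite{hub06}, that is, $O(n8^n)$.

\medskip

There is a much more naive method. Start from any capacity, and repeatedly redraw
each coefficient uniformly in the interval left free by its neighbours. This is
the \emph{Gibbs sampler}. It has been analysed when the poset is a chain
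\cite{rawi05,calala20}, and when it has two levels \cite{carisp09,hub14}, in which
case Huber \cite{hub14} obtained exact samples in near-linear time for bounded
degrees. On the Boolean lattice, both the number of levels and the degree grow
like $\log m$. A bound of this kind on the height and the degree does not by
itself ensure fast convergence (see Remark~\ref{rem:hourglass}), so something must
be known about what a typical capacity looks like.

Our aim is to show that the naive method solves the problem, at a cost which is
optimal up to a factor polynomial in $n$. We prove the following.
\begin{itemize}
\item With probability tending to 1, a random capacity $\nu$ satisfies
$F_{|A|-5}\le\nu(A)\le F_{|A|+4}$ for \emph{all} $A$ at once, where $F_j$ is the
proportion of nonempty proper subsets having at most $j$ elements
(Theorem~\ref{th:rigid}). Hence, in almost every linear extension of the Boolean
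lattice, no set comes before a set which is smaller by 9 elements or more.
\item The Gibbs sampler on capacities converges in $n^{O(1)}$ sweeps from any
starting point. Coupling from the past \cite{prwi96} then gives an \emph{exactly}
uniform sample in expected time $2^nn^{O(1)}$, or in expected parallel time
$n^{O(1)}$ (Theorem~\ref{th:main}).
\end{itemize}
The estimates of the number of linear extensions of the Boolean lattice by Sha and
Kleitman \cite{shkl87} and by Brightwell and Tetali \cite{brte03} indicate that
\emph{most} sets are ranked according to their size. We need a statement without
any exceptional set, and we obtain it by a different argument. It combines a
correlation inequality, whose use for linear extensions goes back to Shepp
\cite{she82}, with symmetry, in the spirit of the square-root trick of percolation
theory \cite{gri99}. The continuous sampler and its use with coupling from the
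past are taken from \cite{carisp09,hub14}.

Three limitations should be stated. First, the exponent we obtain is large: we
prove that $O(n^{28})$ sweeps suffice. The algorithm does not use this bound,
since it detects by itself when to stop. Second, Wang's chain \cite{wan26} needs
only $O(m\log m)$ moves, and on the Boolean lattice it may well be possible to
implement each move in time $n^{O(1)}$. This would give a sequential
\emph{approximate} sampler of comparable cost. What is new here, as far as we
know, is exactness, the parallel bound, the convergence of the local sampler, and
the rigidity theorem. Third, among bi-capacities we treat only those of the CPT
type (Section~\ref{sec:bica}).

\medskip

After some preliminaries (Section~\ref{sec:prel}), we introduce the sampler
(Section~\ref{sec:gibbs}) and study the structure of a random capacity
(Section~\ref{sec:rigid}). We then prove the contraction theorem
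(Section~\ref{sec:coal}) and derive the generation algorithm
(Section~\ref{sec:exact}).

In all that follows $N:=\{1,\ldots,n\}$ with $n\ge2$, ``random'' means uniformly
distributed unless otherwise said, and $\|\cdot\|$ is the supremum norm. All
constants hidden in $O(\cdot)$ are absolute.

\section{Preliminaries}
\label{sec:prel}
A (normalized) \emph{capacity} on $N$ is a function $\nu:2^N\longrightarrow[0,1]$
which is nondecreasing for inclusion and satisfies $\nu(\emptyset)=0$, $\nu(N)=1$.
Its \emph{conjugate} is $\bar\nu(A):=1-\nu(N\setminus A)$. The \emph{Choquet
integral} of $f\in[0,1]^n$ is $\mathcal{C}_\nu(f):=\int_0^1\nu(\{i\mid
f_i>u\})\,du$.

It is convenient to work in a more general setting. Let $P$ be a finite poset with
bottom $\bot$ and top $\top$. We assume that $P$ is \emph{graded}: there is a rank
function $r$ with $r(\bot)=0$ and $r(b)=r(a)+1$ whenever $b$ covers $a$, which we
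write $a\prec b$. Two elements are \emph{neighbours} if one covers the other. We
put
\[
h:=r(\top),\qquad P^\circ:=P\setminus\{\bot,\top\},\qquad m:=|P^\circ|\geq1,
\]
and we denote by $d\ge2$ the largest number of neighbours of an element of
$P^\circ$. The \emph{order polytope} $\cO(P)$ is the set of nondecreasing maps
$x:P\longrightarrow[0,1]$ with $x(\bot)=0$ and $x(\top)=1$. Ordered pointwise, it
has a greatest element $x^+$, equal to 1 on $P^\circ$, and a least element $x^-$,
equal to 0 on $P^\circ$. For $P=2^N$ we have $h=d=n$ and $m=2^n-2$, and $\cO(P)$
is the set of capacities.

The polytope $\cO(P)$ is the union of $m$-dimensional simplices of equal volume,
one for each linear extension of $P^\circ$ \cite{sta86}. Therefore, a random point
$X$ of $\cO(P)$ is obtained by drawing a random linear extension, and attaching to
its elements, in increasing order, $m$ independent random numbers of $[0,1]$. We
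shall use two consequences. First,
\begin{equation}
\label{eq:binom}
|\{a\in P^\circ\mid X(a)\le u\}|\ \text{ has the binomial distribution }\Bin(m,u).
\end{equation}
Second, let $\gap(x)$ be the minimum of $|x(a)-x(b)|$ over distinct $a,b\in P$.
A union bound over pairs gives
\begin{equation}
\label{eq:gap}
\PP(\gap(X)\le\xi)\le(m+1)^2\xi,\quad\forall\xi>0.
\end{equation}

We also need two standard probabilistic tools. \emph{Harris' inequality}
\cite{har60} says that nonincreasing events depending on a finite or countable
family of independent real random variables are positively correlated. The
\emph{Chernoff} and \emph{Bernstein} bounds say that a binomial variable $B$ with
mean $\mu$ and variance $V$ satisfies
\begin{equation}
\label{eq:tail}
\PP(B\ge y)\le\Big(\frac{e\mu}{y}\Big)^{y}\quad(y\ge\mu),\qquad
\PP(B\ge\mu+y)\le\exp\Big(-\frac{y^2}{2V+2y/3}\Big)\quad(y>0).
\end{equation}
Finally, we introduce the functions
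\[
\lambda(u):=\ln\frac{u}{1-u},\qquad \psi(u):=\sqrt{u(1-u)},
\]
with $\lambda(1)=+\infty$. Note that $\psi$ is concave on $[0,1]$ and vanishes at
both ends.

\section{The Gibbs sampler}
\label{sec:gibbs}
For $x\in\cO(P)$ and $a\in P^\circ$, we put
\[
\lo_a(x):=\max_{b\prec a}x(b),\qquad \hi_a(x):=\min_{a\prec b}x(b).
\]
For a capacity, these are $\max_{i\in A}\nu(A\setminus\{i\})$ and $\min_{i\notin
A}\nu(A\cup\{i\})$. Let $U^s(a)$, for $s\in\mathbb{Z}$ and $a\in P^\circ$, be
independent random numbers of $[0,1]$.
\begin{definition}
\emph{Step $s$} of the Gibbs sampler replaces $x(a)$ by
\begin{equation}
\label{eq:step}
(1-U^s(a))\lo_a(x)+U^s(a)\hi_a(x)
\end{equation}
for all $a\in P^\circ$ such that $r(a)\equiv s\pmod 2$, and leaves the other
values unchanged. A \emph{trajectory} is a sequence $(x^s)$ in which $x^s$ is
obtained from $x^{s-1}$ by step $s$.
\end{definition}
Two consecutive steps make one sweep through all coefficients. All trajectories
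use the same numbers $U^s(a)$.

Elements updated at the same step are never neighbours, so a step maps $\cO(P)$
into itself. It also preserves the uniform distribution. Indeed, for a random
point, the updated coordinates are independent and uniform on their intervals
$[\lo_a,\hi_a]$ when the other coordinates are given. Moreover, (\ref{eq:step})
shows that a step is nondecreasing in $x$ and in each $U^s(a)$, and does not
increase the distance $\|x-x'\|$.

For $s\le s'$, let $Z^+_{s,s'}$ and $Z^-_{s,s'}$ be the states at time $s'$ of the
trajectories starting at time $s$ from $x^+$ and $x^-$, and let
\[
D_{s,s'}:=\|Z^+_{s,s'}-Z^-_{s,s'}\|.
\]
Every trajectory starting at time $s$ or earlier lies between these two. Hence
$D_{s,s'}$ bounds the effect of the starting point, and it can only decrease when
the window $[s,s']$ is enlarged on either side.
\begin{proposition}
\label{prop:stat}
Almost surely, for every $s'$, the points $Z^+_{s,s'}$ and $Z^-_{s,s'}$ have a
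common limit $X^{s'}$ when $s\to-\infty$. The sequence $(X^s)$ is a trajectory,
each $X^s$ is uniformly distributed on $\cO(P)$, and each $X^s(a)$ is a
nondecreasing function of the numbers $U$.
\end{proposition}
\begin{proof}
Suppose that all numbers $U$ used in steps $s+1,\ldots,s+h$ are at most
$\varepsilon$, and let $s_1\in\{s+1,s+2\}$ be odd. By induction on $k\le h-1$, in
any trajectory the elements of rank $k$ have values at most $k\varepsilon$ just
after step $s_1+k-1$. By monotonicity, all elements of $P^\circ$ have values at
most $h\varepsilon$ just after step $s_1+h-2$, whence $D_{s,s+h}\le h\varepsilon$.
For each $\varepsilon>0$, this happens almost surely in some window before time
$s'$. Therefore $D_{s,s'}\to0$, and the monotone sequences $Z^\pm_{s,s'}$ have the
same limit.

This limit is nondecreasing in $U$ since $Z^+_{s,s'}$ is, and $(X^s)$ is a
trajectory since steps are continuous. Lastly, a trajectory starting at time $s$
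from an independent random point is uniformly distributed at time $s'$, and is
then within $D_{s,s'}$ of $X^{s'}$. Letting $s\to-\infty$, we see that $X^{s'}$ is
uniform.
\end{proof}

We call $(X^s)$ the \emph{stationary trajectory}. Applying Harris' inequality to
$X^0$, we get for a random point $X$ of $\cO(P)$, any $a_1,\ldots,a_K\in P$ and
any $u$:
\begin{equation}
\label{eq:harris}
\PP\big(X(a_1)\le u,\ldots,X(a_K)\le u\big)\ge\prod_{i=1}^K\PP(X(a_i)\le u).
\end{equation}

\section{The structure of a random capacity}
\label{sec:rigid}
In this section $P=2^N$, and $\nu$ is a random capacity. For $1\le j\le n-1$, let
\[
W_j:=\binom nj,\qquad S_j:=W_1+\cdots+W_j,\qquad F_j:=S_j/m.
\]
We set $F_j:=0$ for $j\le0$ and $F_j:=1$ for $j\ge n$. Then $1-F_j=F_{n-1-j}$ for
every integer $j$. If the coefficients of $\nu$ were ordered by cardinality, those
of the sets of size $k$ would roughly fill the interval $[F_{k-1},F_k]$. Our aim
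is to show that no coefficient is more than four such intervals away.

We begin with an elementary estimate.
\begin{lemma}
\label{lem:size}
For $2\le j\le n-2$,
\[
\min(S_{j-1},\,m-S_{j-1})\le\frac n2W_j,\qquad
\lambda(F_j)-\lambda(F_{j-1})\ge\frac1n.
\]
\end{lemma}
\begin{proof}
By unimodality of the binomial coefficients, $S_{j-1}\le(j-1)W_j$ if $j\le n/2$,
and $m-S_{j-1}\le(n-j)W_j$ if $j\ge n/2$. This gives the first inequality. Using
it, we obtain
\[
e^{\lambda(F_j)-\lambda(F_{j-1})}=\Big(1+\frac{W_j}{S_{j-1}}\Big)
\Big(1+\frac{W_j}{m-S_j}\Big)\ge1+\frac2n\ge e^{1/n}.
\]
\end{proof}

The next lemma is the key point. If one coefficient had a fair chance of being too
small, then by symmetry and positive correlation so would many of them together,
and this is excluded by (\ref{eq:binom}).
\begin{lemma}
\label{lem:cover}
Let $1\le j\le k\le n-1$, let $|A|=k$, and put $\sigma:=\binom kj/W_j$. For every
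integer $K\ge1$ and every $u\in[0,1]$,
\[
\PP(\nu(A)\le u)^K\le\PP\Big(\Bin(m,u)\ge\big(1-(1-\sigma)^K\big)S_j\Big).
\]
\end{lemma}
\begin{proof}
A set of size $i\le j$ is contained in a random set of size $k$ with probability
$\prod_{l=0}^{i-1}\frac{k-l}{n-l}\ge\sigma$. Taking $K$ independent random sets
and averaging, we find sets $A_1,\ldots,A_K$ of size $k$ such that at least
$(1-(1-\sigma)^K)S_j$ nonempty sets are contained in one of them. If
$\nu(A_i)\le u$ for all $i$, then all these sets have a value at most $u$. By
(\ref{eq:binom}), the probability of this event is at most the right-hand side. By
(\ref{eq:harris}) and invariance under permutations of $N$, it is at least the
left-hand side.
\end{proof}

\begin{theorem}
\label{th:rigid}
With probability $1-O(n^{-3})$, a random capacity $\nu$ on $N$ satisfies
\begin{equation}
\label{eq:rigid}
F_{|A|-5}\le\nu(A)\le F_{|A|+4},\quad\forall A\subseteq N.
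\end{equation}
\end{theorem}
\begin{proof}
Conjugation preserves the uniform distribution, and $1-F_{n-k-5}=F_{k+4}$. Hence
it suffices to prove the lower bound. It is trivial if $|A|\le5$ or $A=N$. We
assume that $n$ is large, and take a set $A$ of size $k$ with $6\le k\le n-1$. Put
\[
j:=k-4,\qquad u:=F_{j-1},\qquad p_k:=\PP(\nu(A)\le u).
\]
In Lemma~\ref{lem:cover} we then have $\sigma=\binom k4/W_j$, and the binomial
variable has mean $\mu=S_{j-1}$. We must show that
$\sum_k\binom nkp_k=O(n^{-3})$.

Let us first consider $k>n^{0.9}$, and take $K:=\lceil n/\sigma\rceil\le2n/\sigma$.
Then $(1-\sigma)^KS_j\le e^{-n}2^n\le W_j/2$, so the threshold in
Lemma~\ref{lem:cover} is at least $\mu+W_j/2$. By Lemma~\ref{lem:size}, the
variance is at most $nW_j/2$. Bernstein's bound gives
\[
p_k^K\le\exp\Big(-\frac{W_j}{8n}\Big),\qquad\text{whence}\qquad
p_k\le\exp\Big(-\frac{1}{16n^2}\binom k4\Big)\le e^{-n^{3/2}}.
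\]
As there are fewer than $2^n$ sets, these values of $k$ contribute $O(n^{-3})$.

Let us now consider $6\le k\le n^{0.9}$. Here $\sigma\le k/n\le1/10$. We take
$K:=\lfloor1/(2\sigma)\rfloor$, so that $2/5\le K\sigma\le1/2$ and
\[
1-(1-\sigma)^K\ge K\sigma-\tfrac12(K\sigma)^2\ge\tfrac34K\sigma.
\]
The threshold is thus at least $y:=\frac34K\sigma S_j\ge0.3\,S_j$. Since
$W_i/W_{i-1}=(n-i+1)/i\ge n/(2k)$ for $2\le i\le j$, we have
$S_j\ge\frac n{2k}\mu$. Therefore $e\mu/y\le20k/n<1$. Moreover,
\[
\frac yK\ge\frac34\sigma W_j=\frac34\binom k4\ge\frac{15}8k,
\]
because $k\ge6$. Chernoff's bound gives $p_k\le(20k/n)^{15k/8}$. As
$k/n\le n^{-0.1}$, we obtain
\[
\binom nkp_k\le\Big(\frac{en}k\Big)^k\Big(\frac{20k}n\Big)^{15k/8}
\le\Big(\frac kn\Big)^{k/2}.
\]
The last expression is $O(n^{-3})$ for $k=6$. In our range it is at least halved
when $k$ increases by 1, which concludes the proof.
\end{proof}

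We give two consequences. Let $\nu^*$ be the symmetric capacity defined by
$\nu^*(A):=F_{|A|}$.
\begin{proposition}
With probability $1-O(n^{-3})$:
\begin{itemize}
\item[(i)] in a random linear extension of $2^N$, the set $A$ precedes the set $B$
whenever $|B|\ge|A|+9$;
\item[(ii)] a random capacity $\nu$ satisfies $\|\nu-\nu^*\|=O(n^{-1/2})$, and
$|\mathcal{C}_\nu(f)-\mathcal{C}_{\nu^*}(f)|=O(n^{-1/2})$ for all $f\in[0,1]^n$
simultaneously.
\end{itemize}
\end{proposition}
\begin{proof}
Assume (\ref{eq:rigid}). For (i), we have $\nu(A)\le F_{|A|+4}\le
F_{|B|-5}\le\nu(B)$, and ties have probability zero. For (ii), we have
$\|\nu-\nu^*\|\le5\max_jW_j/m=O(n^{-1/2})$, and the Choquet integral is an average
of values of the capacity.
\end{proof}

In particular, the centroid of the polytope of capacities is within $O(n^{-1/2})$
of $\nu^*$.

\section{Convergence of the sampler}
\label{sec:coal}

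\subsection{Separated posets}
We return to an arbitrary graded poset $P$. The sampler is slow when the values
along a long chain are nearly equal, since none of them has room to move. The
following property rules this out.
\begin{definition}
\label{def:sep}
Let $L\ge2$ be an even integer and $0<\gamma\le1$. We say that $P$ is
\emph{$(L,\gamma)$-separated} if there are functions
$\underline x,\overline x:P^\circ\longrightarrow[0,1]$ such that:
\begin{itemize}
\item[(i)] a random point $X$ of $\cO(P)$ satisfies $\underline x\le X\le\overline
x$ on $P^\circ$ with probability at least $0.999$;
\item[(ii)] if $a<b$ are in $P^\circ$ and $r(b)=r(a)+L$, then $\overline x(a)$ and
$\underline x(b)$ lie in $(0,1)$, and
$\lambda(\underline x(b))-\lambda(\overline x(a))\ge\gamma$.
\end{itemize}
\end{definition}
Since $\lambda(1-u)=-\lambda(u)$, this property is preserved when the order of $P$
is reversed. Every $P$ is $(L,1)$-separated for even $L\ge h-1$, because (ii) is
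then empty. By Theorem~\ref{th:rigid} and Lemma~\ref{lem:size} with $j=|A|+5$,
\begin{equation}
\label{eq:boolsep}
2^N\text{ is }(10,1/n)\text{-separated for all large }n,
\end{equation}
with $\underline x(A)=F_{|A|-5}$ and $\overline x(A)=F_{|A|+4}$.

\begin{theorem}
\label{th:coal}
There is an absolute constant $C$ with the following property. Let $P$ be
$(L,\gamma)$-separated, and put $\tau:=(Cd)^{5L/2}\gamma^{-2}$. Then for all
$s\in\mathbb{Z}$, $0<\varepsilon\le1/2$ and $j\in\{1,2,\ldots\}$,
\[
\PP(D_{s,s+t}>\varepsilon)\le2^{-j}\quad\text{ whenever }
t\ge j\lceil\tau\ln(m/\varepsilon)\rceil.
\]
\end{theorem}
The rest of the section is devoted to the proof. We compare the trajectory
$Z^s:=Z^+_{0,s}$, $s\ge0$, with the stationary one. We have $Z^s\ge X^s$, and
almost surely $0<X^s(a)<1$ for all $a\in P^\circ$. We measure the difference by
\[
R^s(a):=\frac{Z^s(a)-X^s(a)}{\psi(X^s(a))}\ge0\quad(a\in P^\circ),\qquad
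R^s(\bot):=R^s(\top):=0.
\]
Thus $Z^s=X^s+R^s\psi(X^s)$ on the whole of $P$. The concavity of $\psi$ will
prevent the maximum of $R^s$ from growing, and its curvature will make this
maximum decrease.

\subsection{The effect of one step}
\begin{lemma}
\label{lem:one}
Let $a\in P^\circ$ be updated at step $s\ge1$, and write $U:=U^s(a)$. Let
$a^+\succ a$ be such that $X^{s-1}(a^+)=\hi_a(X^{s-1})$, and let $\rho\ge
R^{s-1}(b)$ for all neighbours $b$ of $a$. Then:
\begin{itemize}
\item[(i)] $\displaystyle\rho-R^s(a)\ge\frac U2\big(\rho-R^{s-1}(a^+)\big)\ge0$;
\item[(ii)] if $\lambda(X^{s-1}(a^+))-\lambda(X^s(a))\ge\theta$ with
$0<\theta\le1$, then $\displaystyle\rho-R^s(a)\ge\frac
U2\Big(\frac\theta3\Big)^2\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $y:=\lo_a(X^{s-1})$, $z:=\hi_a(X^{s-1})$, $w:=X^s(a)=(1-U)y+Uz$, and
$R^+:=R^{s-1}(a^+)$. On the upper side,
\[
\hi_a(Z^{s-1})\le Z^{s-1}(a^+)=z+R^+\psi(z).
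\]
On the lower side, consider $g(u):=\min(1,u+\rho\psi(u))$. This function is
concave on $[0,1]$ and attains its maximum at $u=1$, so it is nondecreasing. For
$b\prec a$ we have $Z^{s-1}(b)\le g(X^{s-1}(b))\le g(y)$, whence
\[
\lo_a(Z^{s-1})\le y+\rho\psi(y).
\]
Inserting both bounds in (\ref{eq:step}), we get $R^s(a)\le\alpha\rho+\beta R^+$,
where
\[
\alpha:=(1-U)\frac{\psi(y)}{\psi(w)},\qquad\beta:=U\frac{\psi(z)}{\psi(w)}.
\]
With $\kappa:=1-\alpha-\beta$, this reads
\begin{equation}
\label{eq:deficit}
\rho-R^s(a)\ge\kappa\rho+\beta(\rho-R^+).
\end{equation}
Let us estimate $\kappa$. We introduce
\[
p:=\sqrt{\frac zw},\quad q:=\sqrt{\frac{1-z}{1-w}},\quad
p':=\sqrt{\frac yw},\quad q':=\sqrt{\frac{1-y}{1-w}}.
\]
Then $\alpha=(1-U)p'q'$ and $\beta=Upq$, while $(1-U)p'^2+Up^2=(1-U)q'^2+Uq^2=1$.
Therefore
\begin{equation}
\label{eq:kappa}
\kappa=\frac{1-U}2(p'-q')^2+\frac U2(p-q)^2\ge\frac U2(p-q)^2.
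\end{equation}
Since $p\ge1$, it follows that $\kappa+\beta\ge\frac U2(p^2+q^2)\ge\frac U2$. As
$\kappa\ge0$ and $0\le\rho-R^+\le\rho$, inequality (\ref{eq:deficit}) gives (i).

Under the assumption of (ii), we have
$q/p=e^{-(\lambda(z)-\lambda(w))/2}\le e^{-\theta/2}$. Hence
$p-q\ge1-e^{-\theta/2}\ge\theta/3$, and (ii) follows from (\ref{eq:deficit}) and
(\ref{eq:kappa}).
\end{proof}

\subsection{The effect of $L$ steps}
From now on $P$ is $(L,\gamma)$-separated, and we put
\[
\eta:=(100d)^{-5L/2},\qquad\delta:=2^{-L}\eta\Big(\frac\gamma{3L}\Big)^2.
\]
We say that a time $s$ is \emph{regular} if $\underline x\le X^s\le\overline x$ on
$P^\circ$. For an element $a\in P^\circ$ updated at step $s$, we say that the pair
$(a,s)$ is \emph{good} if
\[
U^s(a_0)\,U^{s-1}(a_1)\cdots U^{s-l}(a_l)\ge\eta
\]
for every chain $a=a_0\prec a_1\prec\cdots\prec a_l$ in $P^\circ$ with $0\le l<L$.
Otherwise it is \emph{bad}. This depends only on the numbers used in steps
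$s-L+1,\ldots,s$.

A random number $U$ satisfies $\mathbb{E}[U^{-0.9}]=10$, and there are at most
$d^l$ chains for a given $l$. Markov's inequality then yields
\begin{equation}
\label{eq:bad}
\PP\big((a,s)\text{ is bad}\big)\le\sum_{l=0}^{L-1}d^l10^{l+1}\eta^{0.9}
\le(10d)^L\eta^{0.9}\le(100d)^{-5L/4}=:\pi.
\end{equation}
Let $V_l(a)$ be the set of elements which can be reached from $a$ by exactly $l$
moves between neighbours, staying inside $P^\circ$. Clearly $|V_l(a)|\le d^l$. A
maximum over the empty set is taken to be 0.
\begin{lemma}
\label{lem:block}
Let $a\in P^\circ$ be updated at step $s\ge L$, and let $\rho:=\max_{b\in
V_L(a)}R^{s-L}(b)$. Then $R^s(a)\le\rho$. If $(a,s)$ is good and the times $s-L$
and $s$ are regular, then $R^s(a)\le(1-\delta)\rho$.
\end{lemma}
\begin{proof}
For $l<L$, an element of $V_l(a)$ is updated at step $s-l$, and its neighbours lie
in $V_{l+1}(a)\cup\{\bot,\top\}$. By Lemma~\ref{lem:one}(i) and downward induction
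on $l$, we get
\begin{equation}
\label{eq:cone}
R^{s-l}(b)\le\rho,\quad\forall b\in V_l(a),\ 0\le l\le L.
\end{equation}
The case $l=0$ is the first assertion.

For the second one, we climb in $P$ while going back in time. Let $a_0:=a$. As
long as $l<L$ and $a_l\ne\top$, let $a_{l+1}\succ a_l$ be such that
$X^{s-l-1}(a_{l+1})=\hi_{a_l}(X^{s-l-1})$. Put $w_l:=X^{s-l}(a_l)$. We claim that
\begin{equation}
\label{eq:jump}
\lambda(w_{l+1})-\lambda(w_l)\ge\gamma/L\quad
\text{ for some }l<L\text{ with }a_l\in P^\circ.
\end{equation}
If the chain reaches $\top$, its last move has this property, since
$\lambda(1)=+\infty$. Otherwise $a_L\in P^\circ$ and $r(a_L)=r(a)+L$. Regularity
gives $w_0\le\overline x(a)$ and $w_L\ge\underline x(a_L)$. Hence
$\lambda(w_L)-\lambda(w_0)\ge\gamma$ by Definition~\ref{def:sep}, and
(\ref{eq:jump}) follows.

Fix such an $l$, and put $e_i:=\rho-R^{s-i}(a_i)$ and $U_i:=U^{s-i}(a_i)$ for
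$i\le l$. By (\ref{eq:cone}), Lemma~\ref{lem:one} applies to $a_i$ at step $s-i$,
with the same $\rho$ for all $i$. It gives
\[
e_i\ge\frac{U_i}2e_{i+1}\quad(i<l),\qquad
e_l\ge\frac{U_l}2\Big(\frac\gamma{3L}\Big)^2\rho.
\]
Since $(a,s)$ is good, $U_0\cdots U_l\ge\eta$. Therefore $e_0\ge\delta\rho$.
\end{proof}

\subsection{End of the proof}
Bad pairs do occur, as $P$ is very large. The point is that no path in space and
time meets too many of them. We now prove Theorem~\ref{th:coal}.

\begin{proof}
Let
\[
T:=\Big\lceil\frac{20}\delta\ln\frac{15(m+1)}\varepsilon\Big\rceil.
\]
We call \emph{trail} a sequence $(a_T,\ldots,a_1)$ of elements of $P^\circ$ of
even rank such that $a_{i-1}\in V_L(a_i)$ for $2\le i\le T$. There are at most
$md^{LT}$ trails. We consider three events.
\begin{itemize}
\item[(a)] \emph{In every trail, $(a_i,iL)$ is bad for fewer than $0.9T$ indices
$i$.} For a fixed trail, the $T$ pairs are good or bad independently, because they
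depend on disjoint sets of steps. By (\ref{eq:bad}), we have
$\pi^{0.9}\le(100d)^{-L}$. So (a) fails with probability at most
\[
md^{LT}\,2^T\pi^{0.9T}\le m\,(2\cdot100^{-L})^T\le m4^{-T}\le0.01.
\]
\item[(b)] \emph{For all but at most $T/20$ indices $i\in\{1,\ldots,T\}$, both
times $(i-1)L$ and $iL$ are regular.} The expected number of exceptions is at most
$0.002\,T$. So (b) fails with probability at most $0.04$.
\item[(c)] \emph{$\gap(X^0)>1/(100(m+1)^2)$.} By (\ref{eq:gap}), this fails with
probability at most $0.01$. When it holds, $\psi(X^0(a))\ge1/(15(m+1))$ on
$P^\circ$, hence $R^0\le15(m+1)$.
\end{itemize}
Assume that all three hold, and let $a_T$ be an element of even rank with
$R^{LT}(a_T)>0$. For $i=T,\ldots,1$, choose $a_{i-1}\in V_L(a_i)$ maximizing
$R^{(i-1)L}$. This is possible because, by Lemma~\ref{lem:block}, the successive
values are all positive. The sequence $(a_T,\ldots,a_1)$ is a trail. By (a) and
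(b), the second part of Lemma~\ref{lem:block} applies for at least $T/20$ indices.
Consequently,
\[
R^{LT}(a_T)\le(1-\delta)^{T/20}\cdot15(m+1)\le\varepsilon.
\]
Thus $R^{LT}\le\varepsilon$ on the elements of even rank. By
Lemma~\ref{lem:one}(i), $R^{LT+1}\le\varepsilon$ on all of $P$. As $\psi\le1/2$,
we have shown that $\|Z^+_{0,LT+1}-X^{LT+1}\|\le\varepsilon/2$ with probability at
least $0.94$.

The same holds after any even shift of time. Any window $[s,s+t]$ with $t\ge LT+2$
contains a window of length $LT+1$ beginning at an even time. Starting earlier can
only bring $Z^+$ closer to $X$, and so can running longer. Hence
\[
\PP\big(\|Z^+_{s,s+t}-X^{s+t}\|>\varepsilon/2\big)\le0.06,\quad
\forall s,\ \forall t\ge LT+2.
\]
Replacing $x$ by $1-x$ and $U$ by $1-U$ turns the sampler of $P$ into that of the
reversed poset, with time shifted by $h$. The same bound therefore holds for
$Z^-$, and we obtain $\PP(D_{s,s+t}>\varepsilon)\le1/2$ for $t\ge LT+2$.

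Since $\ln(15(m+1)/\varepsilon)\le6\ln(m/\varepsilon)$, we have
$LT+2\le\tau\ln(m/\varepsilon)$ for a suitable absolute constant $C$. This is the
case $j=1$. For general $j$, split the window into $j$ consecutive windows of
length at least $\lceil\tau\ln(m/\varepsilon)\rceil$. Their values of $D$ are
independent, and $D_{s,s+t}$ is at most each of them.
\end{proof}

\begin{remark}
\label{rem:hourglass}
Taking $L\in\{h-1,h\}$ shows that $d^{O(h)}\ln(m/\varepsilon)$ steps suffice for
every graded poset. An exponential dependence on $h$ cannot be avoided. Glue two
complete binary trees at their roots, one above and one below, and add $\bot$ and
$\top$, so that $d=4$ and $h=O(\log m)$. The value at the common root is the
median of $m$ random numbers, and it fluctuates on the scale $m^{-1/2}$. The
interval in which it is redrawn has mean length $2/(m+1)$. Two trajectories
starting from independent random points therefore stay at a distance of order
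$m^{-1/2}$ during a number of steps of order $\sqrt m$.
\end{remark}

\section{Exact generation}
\label{sec:exact}

\subsection{The algorithm}
We apply coupling from the past \cite{prwi96} to determine the order of the
coordinates of $X^0$. The algorithm draws binary digits of the numbers $U^s(a)$
when it needs them, and keeps all digits already drawn.
\begin{quote}
For $t=2,4,8,\ldots$, perform the following round.
\begin{enumerate}
\item Read the first $t$ digits of the numbers $U^s(a)$ for $-t<s\le0$. This
encloses each of them between two consecutive multiples of $2^{-t}$.
\item Starting from $x^+$, perform steps $-t+1,\ldots,0$ with the upper bounds on
the $U^s(a)$, rounding each new value up to a multiple of $2^{-t}$. Call the
result $\hat Z$. Compute $\check Z$ in the same way from $x^-$, with the lower
bounds and rounding down.
\item If the intervals $[\check Z(a),\hat Z(a)]$, $a\in P^\circ$, are pairwise
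disjoint, output the order in which they lie, and stop.
\end{enumerate}
\end{quote}
Note that neither $L$ nor $\gamma$ is used.
\begin{theorem}
\label{th:exact}
The algorithm stops almost surely, and its output is an exactly uniform linear
extension of $P^\circ$. Let $P$ be $(L,\gamma)$-separated, and let $\tau$ be as in
Theorem~\ref{th:coal}. Then:
\begin{itemize}
\item[(i)] the expected number of bit operations is $m\,(\tau\ln 2m)^{O(1)}$, and
with $m$ processors the expected parallel time is $(\tau\ln2m)^{O(1)}$;
\item[(ii)] for every $j\ge1$ and every starting point, after $O(j^2\tau\ln2m)$
steps the Gibbs sampler is within total variation distance $3\cdot2^{-j}$ of the
uniform distribution on $\cO(P)$.
\end{itemize}
\end{theorem}
\begin{proof}
A rounded value stays between $\lo_a$ and $\hi_a$, since these are multiples of
$2^{-t}$. So the rounded trajectories remain in $\cO(P)$. Each step creates an
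error of at most $2\cdot2^{-t}$, in a known direction, and earlier errors are not
amplified. Hence
\[
\check Z\le Z^-_{-t,0}\le X^0\le Z^+_{-t,0}\le\hat Z,\qquad
\|\hat Z-\check Z\|\le D_{-t,0}+4t2^{-t}.
\]
The algorithm stops at the latest when the last quantity is less than
$\gap(X^0)/2$, and this eventually happens by Proposition~\ref{prop:stat}.
Whatever the last round is, the output is the order of the coordinates of $X^0$,
which is a uniform linear extension.

(i) For $j\ge1$, put $\varepsilon:=2^{-j}/(4(m+1)^2)$, so that
$\ln(m/\varepsilon)=O(j\ln2m)$. By (\ref{eq:gap}), $\gap(X^0)>4\varepsilon$ except
with probability $2^{-j}$. Let $C'$ be a large absolute constant. For $t\ge
C'j^2\tau\ln2m$, we have $4t2^{-t}\le\varepsilon$, and by Theorem~\ref{th:coal},
$D_{-t,0}\le\varepsilon$ except with probability $2^{-j}$. Hence the last round
$t^*$ satisfies
\[
\PP\big(t^*>2C'j^2\tau\ln2m\big)\le2^{1-j},\quad\forall j\ge1.
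\]
It follows that every fixed moment of $t^*/(\tau\ln2m)$ is bounded. Round $t$
consists of $O(mt)$ updates and one sort of $m$ intervals. Each update uses $O(d)$
operations on numbers with $O(t)$ digits. All updates of one step can be done
simultaneously, and sorting takes polylogarithmically many parallel stages. As
$d\le\tau$, this proves (i).

(ii) Put $\xi:=2^{-j}/(m+1)^2$ and $\varepsilon:=2^{-j}\xi/(4m)$. We run the given
trajectory and the stationary one with the same numbers $U$ for $O(j^2\tau\ln2m)$
steps. Except with probability $2\cdot2^{-j}$, they are then within $\varepsilon$
of each other, and the stationary point has a gap greater than $\xi$. In that
case, for each element updated at the next step, the two intervals have endpoints
within $\varepsilon$ of each other, and one of them has length at least $\xi$. The
two uniform distributions can thus be coupled so as to agree except with
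probability $4\varepsilon/\xi$. So all updated values agree except with
probability $4m\varepsilon/\xi=2^{-j}$. One more step with common numbers makes
the two points equal.
\end{proof}

\subsection{The case of capacities}
We are now able to state the main result.
\begin{theorem}
\label{th:main}
Consider the polytope of capacities on $n$ criteria, and let $j\ge1$ be an
integer.
\begin{itemize}
\item[(i)] For $0<\varepsilon\le1/2$, after $O(jn^{27}(n+\ln\frac1\varepsilon))$
steps of the Gibbs sampler, all trajectories agree within $\varepsilon$ on every
coefficient, with probability at least $1-2^{-j}$.
\item[(ii)] From any starting capacity, after $O(j^2n^{28})$ steps the sampler is
within total variation distance $3\cdot2^{-j}$ of the uniform distribution.
\item[(iii)] An exactly uniform linear extension of $2^N$ can be generated with an
expected number $2^nn^{O(1)}$ of bit operations, or in expected parallel time
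$n^{O(1)}$ with $2^n$ processors. Attaching to it $2^n-2$ sorted independent
random numbers gives an exactly uniform capacity.
\end{itemize}
\end{theorem}
\begin{proof}
For large $n$, by (\ref{eq:boolsep}) we may take $L=10$, $\gamma=1/n$ and $d=n$,
which gives $\tau=O(n^{27})$. For the finitely many other values of $n$, we take
$L\in\{n-1,n\}$ and $\gamma=1$, and adjust the constants. Since $\ln2m=O(n)$, the
assertions follow from Theorems~\ref{th:coal} and~\ref{th:exact}, and from the
construction recalled in Section~\ref{sec:prel}.
\end{proof}

The output has $2^n-2$ entries, so the cost in (iii) is optimal up to the factor
$n^{O(1)}$.
\begin{remark}
The number of steps in (i) must grow at least linearly in $n$. Indeed, after $t$
steps the trajectory starting from $x^+$ still equals 1 on the sets with more than
$t$ elements, and the one starting from $x^-$ still equals 0 on the sets with
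fewer than $n-t$ elements. We have not tried to optimize the exponent 28.
\end{remark}

\subsection{The case of bi-capacities}
\label{sec:bica}
Let $\Q(N)$ be the set of pairs $(A,B)$ of disjoint subsets of $N$, ordered by
$(A,B)\sqsubseteq(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. A normalized
\emph{bi-capacity} \cite{grla05} is a nondecreasing function $v$ on $\Q(N)$ with
$v(\emptyset,N)=-1$, $v(\emptyset,\emptyset)=0$ and $v(N,\emptyset)=1$. It is of
the \emph{CPT type} if $v(A,B)=\nu_1(A)-\nu_2(B)$ for two capacities
$\nu_1,\nu_2$. It is \emph{symmetric} if $\nu_2=\nu_1$, and \emph{asymmetric} if
$\nu_2=\bar\nu_1$.

The map $(\nu_1,\nu_2)\mapsto v$ is affine, and it is injective because
$\nu_1(A)=v(A,\emptyset)$ and $\nu_2(B)=-v(\emptyset,B)$. A random bi-capacity of
the CPT type is therefore given by two independent random capacities, and a random
symmetric or asymmetric one by a single random capacity. In all three cases,
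Theorem~\ref{th:main} generates this representation exactly, in expected time
$2^nn^{O(1)}$.

General bi-capacities form, after rescaling, the section of $\cO(\Q(N))$ on which
the value at $(\emptyset,\emptyset)$ is fixed. The lattice $\Q(N)$ is graded with
$d\le2n$, so Theorem~\ref{th:coal} applies to it. However, we have not been able
to show that it is $(L,\gamma)$-separated with $L$ bounded and
$\gamma\geq n^{-O(1)}$. Lemma~\ref{lem:cover} relies on the fact that any two
subsets of the same size are exchanged by a permutation of $N$, while elements of
the same rank of $\Q(N)$ need not be equivalent. Whether general bi-capacities can
be generated exactly in time $3^nn^{O(1)}$ remains open.

\end{document}
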